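\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\R^{d\times d}_{\mathrm{sym}}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
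\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\td}{\partial^{\tau}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A Galerkin proof of natural second-order regularity]
{A short Galerkin proof of natural second-order regularity for
parabolic systems depending on the symmetric gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berselli and R\r u\v zi\v cka
on second-order regularity up to the boundary for parabolic systems
with $(p,\delta)$-structure, $p>2$, $\delta>0$, which depend on the
symmetric gradient. The proof rests on one integral inequality, in
which the nonlinear operator is paired with a Laplacian whose
tangential part has been enlarged. If the eigenfunctions of this
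linear operator are used as a Galerkin basis, the second-order
estimate holds already for the Galerkin solutions. No approximation of
the nonlinearity, no difference quotients and no localization are
needed. The argument works in every dimension and for $C^{1,1}$ instead
of $C^{2,1}$ domains, and it also covers the steady problem.
\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy--Dirichlet problem
\begin{equation}\label{eq:problem}
  \begin{aligned}
    \partial_t\bu-\diver\bS(\bD\bu)&=\bff &\qquad&\text{in }I\times\Omega,\\
    \bu&=\bz &&\text{on }I\times\partial\Omega,\\
    \bu(0)&=\bu_0 &&\text{in }\Omega,
  \end{aligned}
\end{equation}
on a bounded domain $\Omega\subset\R^d$, $d\ge2$, and a bounded
interval $I=(0,T)$. The unknown is a vector field $\bu$ with symmetric
gradient $\bD\bu=\frac12(\nabla\bu+\nabla\bu^\top)$, and $\bS$ has
$(p,\delta)$-structure (Definition~\ref{def:S}). The model case is
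$\bS(\bP)=(\delta+|\bP|)^{p-2}\bP$. A solution is said to have
\emph{natural} second-order regularity if
\begin{equation}\label{eq:F}
  \bF(\bD\bu)\in L^2(I;W^{1,2}(\Omega)),\qquad\text{where}\quad
  \bF(\bP):=(\delta+|\bP|)^{\frac{p-2}2}\bP .
\end{equation}
Berselli and R\r u\v zi\v cka \cite{BR22} proved \eqref{eq:F} for
potential operators with $p>2$ and $\delta>0$, for data
$\bu_0\in W^{1,p}_0(\Omega)$, $\bff\in L^2(I\times\Omega)$, and for
$C^{2,1}$ domains in $\R^3$. Our purpose is to give a much simpler
proof of this result, which is contained in Theorem~\ref{thm:main}
below.

The difficulty lies at the boundary. There the system has to be used
to recover normal derivatives from tangential ones, but the weighted
tangential estimates control only derivatives of $\bD\bu$, not of
$\nabla\bu$. Seregin and Shilkin \cite{SS} overcame this for the steady
problem with $p\le2$ near a flat boundary. Curved boundaries and the
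parabolic problem were treated for $p\le 2$ in \cite{BR20,BRdisc}. For
$p>2$, the proof in \cite{BR22} iterates a truncation from \cite{MNR}
to replace $\bS$ by a chain of operators of decreasing growth. It
continues with tangential difference quotients in boundary charts, two
separate estimates of the normal derivatives, and one limit for each
member of the chain. Behn and Diening \cite{BD} later treated the
steady problem with $\bff\in W^{1,p'}_0(\Omega)$ for all $p>1$ and
$\delta\ge0$, and also for Orlicz growth. They approximate directly by
problems of quadratic growth. They still estimate tangential and
normal derivatives separately in charts of a $C^{2,1}$ boundary, and
they take the $W^{2,2}$-regularity of the approximate solutions from
\cite{BR20}. Sobolev regularity of the stress itself is a different
question, for which we refer to \cite{CM19,CM20} (full gradient) and to
\cite{ISSV} and its references (symmetric gradient, interior
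estimates).

In the proof given here the operator $\bS$ is never modified, and the
only approximation is the Galerkin scheme which also yields existence.
From regularity theory we use only the classical $W^{2,q}$-solvability
of a scalar linear equation. It serves to show that the basis functions
are regular enough and span a dense subspace, and it does not enter the
estimates. We do not treat the cases $p<2$ and $\delta=0$.

\subsection{Sketch of the argument}

In the space-periodic case one takes eigenfunctions of the Laplacian as
a Galerkin basis and tests with $-\Delta\bu$, cf.~\cite[Chapter~5]{MNRR}.
Under Dirichlet conditions this produces a boundary integral without a
sign. To see how we deal with it, let $\Omega=\{x_d<0\}$, let $\alpha$
be summed over $1,\dots,d-1$, and replace $\Delta$ by
$L=\Delta+K\partial_\alpha\partial_\alpha$ with a constant $K$. If
$\bv=\bz$ on $\partial\Omega$ and $\bS=\bS(\bD\bv)$, then formally
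\[
  \int_\Omega\diver\bS\cdot L\bv\,d\bx
  =\int_\Omega\partial_k\bS\cdot\partial_k\bD\bv
   +K\,\partial_\alpha\bS\cdot\partial_\alpha\bD\bv\,d\bx
   +\int_{\partial\Omega}\partial_\alpha S_{i\alpha}\,\partial_dv_i\,d\bx' .
\]
The boundary integral does not depend on $K$. Moreover, \emph{on the
boundary} the full gradient is determined by its symmetric part: there
$\partial_d\bv$ coincides with
$\bg:=2(\bD\bv)\mathbf e_d-(\tr\bD\bv)\mathbf e_d$. Hence the boundary
integral equals
\[
  \int_\Omega\partial_\alpha S_{i\alpha}\,\partial_dg_i
  -\partial_dS_{i\alpha}\,\partial_\alpha g_i\,d\bx .
\]
Only derivatives of $\bD\bv$ occur here, and each product has a
tangential factor. For large $K$ this integral is therefore absorbed by
the two positive terms. The same computation can be done globally on a
curved domain (Proposition~\ref{prop:key}). We then use the
eigenfunctions of $L$ as a basis and test with $\partial_t\bu$ and
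$-L\bu$.

Several ingredients have a history. Exchanging a normal and a
tangential derivative by two integrations by parts is the key device of
\cite{SS}, and Proposition~\ref{prop:key} can be seen as a global form
of it. Integral identities of this type are classical
\cite[Section~3.1]{Gr} and are central in \cite{CM19}. Lower bounds for
the $L^2$-product of two linear elliptic operators (``acute angle''
inequalities) go back to Sobolevskii \cite{So} and Ladyzhenskaya,
see~\cite[Chapter~III]{LU}. Auxiliary linear operators adapted to a
nonlinear problem were used by Vishik, see~\cite[Chapter~1]{Li}, and by
Skrypnik \cite{Sk}. Treating $\partial_t\bu$ as part of the right-hand
side is done, e.g., in \cite{CM20}. What we have not seen elsewhere is
the use of $L$ together with $\bg$, which gives an inequality valid for
\emph{all} regular fields vanishing on $\partial\Omega$, and thus for
Galerkin solutions.

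\medskip
\noindent\textbf{Plan of the paper.}
Section~\ref{sec:operators} collects elementary properties of $\bS$ and
introduces $L$ and its eigenfunctions. In Section~\ref{sec:regular} we
state and prove the main theorem and then its steady counterpart.

\section{The nonlinear operator and an auxiliary linear operator}
\label{sec:operators}

\subsection{Notation and classical tools}

Throughout, $\Omega\subset\R^d$ is a bounded domain with $C^{1,1}$
boundary, $p\in[2,\infty)$, $\delta\in(0,\infty)$, and
\[
  a(t):=(\delta+t)^{p-2},\qquad t\ge0 .
\]
Repeated indices are summed from $1$ to $d$. A dot denotes the
Euclidean product of vectors or matrices, $(\cdot,\cdot)$ the product
in $L^2(\Omega)$, and $\|\cdot\|_q$, $\|\cdot\|_{k,q}$ the norms in
$L^q(\Omega)$, $W^{k,q}(\Omega)$. For $\xi\in\R^d$ we put
$\partial_\xi:=\xi_k\partial_k$. The constants $c,C>0$, and those
implicit in the two-sided bound $\sim$, depend only on $\Omega$ and on
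the characteristics of $\bS$ defined below. In particular they do not
depend on $\delta$ or $T$.

Besides basic facts on Sobolev spaces and Hilbert spaces, we use three
textbook results.
\begin{itemize}
\item[(K)] \emph{Korn's inequality} \cite[Chapter~5, Theorem~1.10]{MNRR}.
  If $1<q<\infty$, then $\|\bv\|_{1,q}\le c(q,\Omega)\|\bD\bv\|_q$ for
  all $\bv\in W^{1,q}_0(\Omega)$.
\item[(E)] \emph{Scalar linear equations}
  \cite[Theorem~9.15, Lemma~9.17]{GT}. If $\bM$ is a symmetric,
  uniformly positive definite, Lipschitz matrix field on
  $\overline\Omega$ and $1<q<\infty$, then $v\mapsto\diver(\bM\nabla v)$
  is an isomorphism from $W^{2,q}(\Omega)\cap W^{1,q}_0(\Omega)$ onto
  $L^q(\Omega)$.
\item[(A)] \emph{The Aubin--Lions lemma} \cite[Chapter~1, Theorem~5.1]{Li}.
  Bounded subsets of $L^2(I;W^{2,2}(\Omega))\cap W^{1,2}(I;L^2(\Omega))$
  are relatively compact in $L^2(I;W^{1,2}(\Omega))$.
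\end{itemize}
Since $a(t)\sim\delta^{p-2}+t^{p-2}$, (K) with $q=2$ and $q=p$ gives,
for $\bv\in W^{1,p}_0(\Omega)$,
\begin{equation}\label{eq:korn}
  \int_\Omega a(|\bD\bv|)|\nabla\bv|^2\,d\bx
  \le c\,\big(\delta^{p-2}\|\bv\|_{1,2}^2+\|\bv\|_{1,p}^p\big)
  \le C\,\|\bF(\bD\bv)\|_2^2 .
\end{equation}
The identity
$\partial_j\partial_kv_i=\partial_jD_{ik}\bv+\partial_kD_{ij}\bv-\partial_iD_{jk}\bv$
gives, for $\bv\in W^{2,2}(\Omega)$,
\begin{equation}\label{eq:second}
  |\nabla^2\bv|\le3\,|\nabla\bD\bv|\qquad\text{a.e.\ in }\Omega .
\end{equation}

\subsection{Operators with $(p,\delta)$-structure}

Only symmetric arguments occur, so we regard $\bS$ and $\bF$ as maps on
$\Sym$.

\begin{definition}[$(p,\delta)$-structure, potential]\label{def:S}
Let $\bS\colon\Sym\to\Sym$ be continuous, of class $C^1$ away from
$\bz$, and such that $\bS(\bz)=\bz$. It has
\emph{$(p,\delta)$-structure} with \emph{characteristics}
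$(\gamma,\Gamma,p)$, where $\gamma,\Gamma>0$, if its derivative
satisfies\footnote{This is the condition of \cite{BR22}, with
$\gamma=\gamma_3$ and $\Gamma=d^2\gamma_4$. In the arXiv version of
\cite{BR22} the lower bound is misprinted with $|\bP^{\rm sym}|^2$ in
place of $|\bQ^{\rm sym}|^2$; compare \cite{BR20}.}
\begin{equation}\label{eq:structure}
  \partial\bS(\bP)[\bQ]\cdot\bQ\ge\gamma\,a(|\bP|)|\bQ|^2,\qquad
  |\partial\bS(\bP)[\bQ]|\le\Gamma\,a(|\bP|)|\bQ|
\end{equation}
for all $\bP,\bQ\in\Sym$ with $\bP\ne\bz$. It is \emph{derived from a
potential} if it is the gradient of $\bP\mapsto U(|\bP|)$ for some
$U\in C^1([0,\infty))$ with $U(0)=U'(0)=0$.
\end{definition}

\begin{lemma}\label{lem:S}
Let $\bS$ have $(p,\delta)$-structure.
\begin{itemize}
\item[(i)] $\bS$ is locally Lipschitz, and for all $\bP,\bQ\in\Sym$
  \begin{gather*}
    (\bS(\bP)-\bS(\bQ))\cdot(\bP-\bQ)\ge\gamma\,\delta^{p-2}|\bP-\bQ|^2,\\
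    |\bS(\bP)|\le\Gamma\,(\delta+|\bP|)^{p-1},\qquad
    \bS(\bP)\cdot\bP\sim|\bF(\bP)|^2 .
  \end{gather*}
  If $\bS$ is derived from a potential $U$, then
  $U(|\bP|)\sim|\bF(\bP)|^2$.
\item[(ii)] Let $\bG\in C(\overline\Omega)\cap W^{1,2}(\Omega)$ take
  values in $\Sym$. Then $\bS(\bG)$ and $\bF(\bG)$ belong to
  $W^{1,2}(\Omega)$, and at almost every point, for all $\xi\in\R^d$,
  \begin{gather*}
    \partial_\xi\bS(\bG)\cdot\partial_\xi\bG\ge\gamma\,a(|\bG|)|\partial_\xi\bG|^2,
    \qquad
    |\partial_\xi\bS(\bG)|\le\Gamma\,a(|\bG|)|\partial_\xi\bG|,\\
    |\partial_\xi\bF(\bG)|^2\le\tfrac{p^2}4\,a(|\bG|)|\partial_\xi\bG|^2 .
  \end{gather*}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Integrate \eqref{eq:structure} along the segment from $\bQ$ to
$\bP\neq\bQ$, which meets $\bz$ at most once. This gives the Lipschitz
property and the first inequality. For $\bQ=\bz$ it also gives the next
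two assertions, because $s^{p-2}a(t)\le a(st)\le a(t)$ for $0<s\le1$.
The last one follows in the same way from
$U(|\bP|)=\int_0^1\bS(s\bP)\cdot\bP\,ds$.

(ii) Differentiating $\bF$ shows that
$|\partial\bF(\bP)[\bQ]|\le\frac p2\,a(|\bP|)^{1/2}|\bQ|$. Thus $\bS$
and $\bF$ are locally Lipschitz, and since $\bG$ is bounded, both
compositions lie in $W^{1,2}(\Omega)$. On the open set $\{\bG\ne\bz\}$
the inequalities follow from the chain rule. On $\{\bG=\bz\}$ the
functions $\bG$, $\bS(\bG)$, $\bF(\bG)$ vanish, so their gradients
vanish there almost everywhere.
\end{proof}

\subsection{The auxiliary operator and its eigenfunctions}

The outer unit normal of the $C^{1,1}$ boundary $\partial\Omega$ is
Lipschitz. We fix any Lipschitz extension
$\bn\colon\overline\Omega\to\R^d$ of it and define on all of $\Omega$
\[
  \partial_\bn:=n_k\partial_k,\qquad
  \td_j:=\partial_j-n_j\partial_\bn,\qquad
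  \nabla^\tau:=(\td_1,\dots,\td_d).
\]
We do not need $|\bn|=1$ inside $\Omega$. For a constant $K\ge1$, which
will be fixed in Proposition~\ref{prop:key}, let
\[
  \bM:=\Id+K\,(\Id-\bn\otimes\bn)^2,\qquad
  (L\bv)_i:=\partial_k(M_{kl}\,\partial_lv_i).
\]
Thus $L$ acts on each component of $\bv$ as the same scalar operator.
The field $\bM$ is symmetric and Lipschitz, $\bM\ge\Id$, and
$\bM\bn=\bn$ on $\partial\Omega$. For scalar functions $\varphi,\psi$,
\begin{equation}\label{eq:M}
  M_{kl}\,\partial_k\varphi\,\partial_l\psi
  =\partial_k\varphi\,\partial_k\psi+K\,\td_k\varphi\,\td_k\psi .
\end{equation}
We shall compute with vector fields in
\[
  X:=\{\bv\in C^1(\overline\Omega)\cap W^{2,2}(\Omega):
  \bv=\bz\text{ on }\partial\Omega\}.
\]

\begin{lemma}\label{lem:basis}
For each $K\ge1$ there are finite-dimensional spaces
$V_1\subset V_2\subset\dots\subset X$ with $LV_m=V_m$, whose union $V$
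is dense in $W^{1,p}_0(\Omega)$.
\end{lemma}

\begin{proof}
The weak solution operator of the Dirichlet problem for $-L$ is
compact, self-adjoint and positive definite on $L^2(\Omega)$. Hence
$L^2(\Omega)$ has an orthonormal basis of vector fields
$\bw^m\in W^{1,2}_0(\Omega)$, each of which is an eigenfunction of $-L$
with a positive eigenvalue. Put
$V_m:=\operatorname{span}\{\bw^1,\dots,\bw^m\}$ and
$Y_q:=W^{2,q}(\Omega)\cap W^{1,q}_0(\Omega)$.

Suppose that $V$ is a dense subspace of $L^q(\Omega)$ for some
$q\in[2,\infty)$. By (E) and the uniqueness of weak solutions,
$V=L^{-1}V$ is then a dense subspace of $Y_q$. If $q\le r<\infty$ and
$\frac1r>\frac1q-\frac2d$, we have
$C_0^\infty(\Omega)\subset Y_q\hookrightarrow L^r(\Omega)$, so $V$ is
also a dense subspace of $L^r(\Omega)$. Starting from $q=2$, we reach
any finite exponent in finitely many steps. Therefore $V$ is a dense
subspace of $Y_q$ for all $q\in[2,\infty)$. It remains to note that
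$Y_q\subset X$ for $q>d$ and that $Y_p$ is dense in $W^{1,p}_0(\Omega)$.
\end{proof}

\section{Existence and uniqueness of regular solutions}
\label{sec:regular}

We use the notion of solution from \cite{BR22}.

\begin{definition}[Regular solution]
A field $\bu\in L^p(I;W^{1,p}_0(\Omega))$ is a \emph{regular solution}
of \eqref{eq:problem} if
\begin{align*}
  \bu&\in L^\infty(I;W^{1,2}_0(\Omega))\cap W^{1,2}(I;L^2(\Omega)),\\
  \bF(\bD\bu)&\in L^\infty(I;L^2(\Omega))\cap L^2(I;W^{1,2}(\Omega)),
\end{align*}
if $\bu(0)=\bu_0$, and if for all $\psi\in C_0^\infty(I)$ and
$\bw\in W^{1,p}_0(\Omega)$
\begin{equation}\label{eq:weak}
  \int_0^T\big[(\partial_t\bu,\bw)+(\bS(\bD\bu),\bD\bw)-(\bff,\bw)\big]
  \,\psi\,dt=0 .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain with $C^{1,1}$
boundary. Let $\bS$ be derived from a potential and have
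$(p,\delta)$-structure with $p\in[2,\infty)$ and $\delta\in(0,\infty)$.
Let $\bu_0\in W^{1,p}_0(\Omega)$, $\bff\in L^2(I\times\Omega)$, and put
\[
  E:=\|\bF(\bD\bu_0)\|_2^2+\int_0^T\|\bff\|_2^2\,dt .
\]
Then \eqref{eq:problem} has exactly one regular solution, and
\begin{align}
  \esssup_{t\in I}\|\bF(\bD\bu(t))\|_2^2+\int_0^T\|\partial_t\bu\|_2^2\,dt
  &\le C\,E,\label{eq:est1}\\
  \int_0^T\|\nabla\bF(\bD\bu)\|_2^2+\delta^{p-2}\|\nabla^2\bu\|_2^2\,dt
  &\le C\,(T+\delta^{2-p})\,E,\label{eq:est2}
\end{align}
where $C$ depends only on $\Omega$ and the characteristics of $\bS$.
\end{theorem}

\begin{remark}
In \cite{BR22} the data are measured by
\[
  |||\bu_0,\bff|||^2=\|\bu_0\|_2^2+\int_\Omega\omega(|\bD\bu_0|)\,d\bx
  +\int_0^T\|\bff\|_2^2\,dt,\qquad\omega(t)=\int_0^ta(s)s\,ds .
\]
Since $a(t)t^2\le p\,\omega(t)$, we have $E\le p\,|||\bu_0,\bff|||^2$.
By \eqref{eq:korn}, \eqref{eq:est1} and \eqref{eq:est2}, all norms in
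the definition of a regular solution are thus bounded in terms of the
characteristics of $\bS$, $\delta^{-1}$, $T$, $\Omega$ and
$|||\bu_0,\bff|||$. So Theorem~\ref{thm:main} contains the main theorem
of \cite{BR22}, including the dependence on the data.
\end{remark}

\subsection{The estimate for the second-order spatial derivatives}

The following inequality is the heart of the proof. It involves neither
an equation nor a potential.

\begin{proposition}\label{prop:key}
Let $\bS$ have $(p,\delta)$-structure. There are $K\ge1$ and $C$,
depending only on $\Omega$ and the characteristics of $\bS$, such that
for all $\bv\in X$
\begin{equation}\label{eq:key}
  (\diver\bS(\bD\bv),L\bv)\ge\int_\Omega a(|\bD\bv|)
  \Big(\frac\gamma2\,|\nabla\bD\bv|^2-C\,|\nabla\bv|^2\Big)\,d\bx .
\end{equation}
\end{proposition}

\begin{proof}
We abbreviate $a=a(|\bD\bv|)$ and $\bS=\bS(\bD\bv)$. The function $a$
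is bounded, and $\bS\in W^{1,2}(\Omega)$ by Lemma~\ref{lem:S}\,(ii).
In this proof the constants $c,c_1$ are independent of $K$.

\emph{Step 1: boundary values.} Define
\[
  \bg:=2(\bD\bv)\bn-(\tr\bD\bv)\,\bn,\qquad
  W_{ik}:=M_{kl}\,\partial_lv_i-n_kg_i .
\]
These functions belong to $C(\overline\Omega)\cap W^{1,2}(\Omega)$.
Since $\bv$ vanishes on $\partial\Omega$, we have there
$\partial_lv_i=n_lb_i$ with $\bb:=\partial_\bn\bv$. Hence
$2(\bD\bv)\bn=\bb+(\bb\cdot\bn)\bn$ and $\tr\bD\bv=\bb\cdot\bn$, that
is, $\bg=\bb$ on $\partial\Omega$. As also $\bM\bn=\bn$ there, $W_{ik}$
vanishes on $\partial\Omega$, and so $W_{ik}\in W^{1,2}_0(\Omega)$.

\emph{Step 2: an identity.} We have
\begin{equation}\label{eq:swap}
  \int_\Omega\partial_jS_{ij}\,\partial_kW_{ik}\,d\bx
  =\int_\Omega\partial_kS_{ij}\,\partial_jW_{ik}\,d\bx .
\end{equation}
Indeed, for functions $W_{ik}\in C_0^\infty(\Omega)$ both sides equal
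$-\int_\Omega S_{ij}\,\partial_j\partial_kW_{ik}\,d\bx$, and the
identity extends to $W^{1,2}_0(\Omega)$ by density. Since
$(L\bv)_i=\partial_kW_{ik}+\partial_k(n_kg_i)$, we get from
\eqref{eq:swap} and the product rule
\begin{align*}
  (\diver\bS,L\bv)
  &=\int_\Omega\partial_kS_{ij}\,\partial_j(M_{kl}\,\partial_lv_i-n_kg_i)
    +\partial_jS_{ij}\,\partial_k(n_kg_i)\,d\bx\\
  &=\int_\Omega J_1+J_2+J_3\,d\bx,
\end{align*}
where
\begin{align*}
  J_1&:=M_{kl}\,\partial_kS_{ij}\,\partial_l\partial_jv_i,\\
  J_2&:=\partial_jS_{ij}\,\partial_\bn g_i-\partial_\bn S_{ij}\,\partial_jg_i,\\
  J_3&:=\partial_kS_{ij}\,\big((\partial_jM_{kl})\,\partial_lv_i
        -(\partial_jn_k)\,g_i\big)+\partial_jS_{ij}\,(\diver\bn)\,g_i .
\end{align*}

\emph{Step 3: pointwise estimates.} The symmetry of $\bS$,
\eqref{eq:M} and Lemma~\ref{lem:S}\,(ii) give
\[
  J_1=\partial_k\bS\cdot\partial_k\bD\bv+K\,\td_k\bS\cdot\td_k\bD\bv
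  \ge\gamma\,a\,\big(|\nabla\bD\bv|^2+K\,|\nabla^\tau\bD\bv|^2\big).
\]
In $J_2$ we insert $\partial_j=\td_j+n_j\partial_\bn$. The two terms
$n_j\,\partial_\bn S_{ij}\,\partial_\bn g_i$ cancel, and we are left with
\[
  J_2=\td_jS_{ij}\,\partial_\bn g_i-\partial_\bn S_{ij}\,\td_jg_i .
\]
By Lemma~\ref{lem:S}\,(ii), and because $\bg$ is linear in $\bD\bv$
with Lipschitz coefficients,
\begin{align*}
  |\nabla\bS|&\le c\,a\,|\nabla\bD\bv|,&
  |\nabla\bg|&\le c\,(|\nabla\bD\bv|+|\nabla\bv|),\\
  |\nabla^\tau\bS|&\le c\,a\,|\nabla^\tau\bD\bv|,&
  |\nabla^\tau\bg|&\le c\,(|\nabla^\tau\bD\bv|+|\nabla\bv|).
\end{align*}
Moreover $|\nabla^\tau\bD\bv|\le c\,|\nabla\bD\bv|$,
$|\bg|\le c\,|\nabla\bv|$, $|\nabla\bM|\le c\,K$ and $K\ge1$. With
Young's inequality we conclude that
\begin{align*}
  |J_2|+|J_3|
  &\le c_1\,a\,|\nabla\bD\bv|\,\big(|\nabla^\tau\bD\bv|+K\,|\nabla\bv|\big)\\
  &\le a\,\Big(\frac\gamma2\,|\nabla\bD\bv|^2
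    +\frac{c_1^2}\gamma\,|\nabla^\tau\bD\bv|^2
    +\frac{c_1^2K^2}\gamma\,|\nabla\bv|^2\Big).
\end{align*}
The choice $K:=1+c_1^2/\gamma^2$ now yields \eqref{eq:key} with
$C=c_1^2K^2/\gamma$.
\end{proof}

From now on $K$ is this constant, and $V_m$, $V$ are the corresponding
spaces from Lemma~\ref{lem:basis}.

\begin{corollary}\label{cor:galerkin}
Let $\bS$ have $(p,\delta)$-structure. Let $\bh\in L^2(\Omega)$ and
$\bv\in V_m$ satisfy $(\bS(\bD\bv),\bD\bw)=(\bh,\bw)$ for all
$\bw\in V_m$. Then, with $C$ independent of $m$,
\[
  \|\nabla\bF(\bD\bv)\|_2^2+\delta^{p-2}\|\nabla^2\bv\|_2^2
  \le C\,\big(\delta^{2-p}\|\bh\|_2^2+\|\bF(\bD\bv)\|_2^2\big).
\]
\end{corollary}

\begin{proof}
The field $\bw=-L\bv$ lies in $V_m$, and in particular it vanishes on
$\partial\Omega$. Testing with it and integrating by parts gives
$(\diver\bS(\bD\bv),L\bv)=-(\bh,L\bv)$. Write again
$a=a(|\bD\bv|)\ge\delta^{p-2}$. By \eqref{eq:second} and Young's
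inequality,
\[
  |\bh|\,|L\bv|\le C\,|\bh|\,(|\nabla\bD\bv|+|\nabla\bv|)
  \le\frac\gamma4\,a\,\big(|\nabla\bD\bv|^2+|\nabla\bv|^2\big)
  +C\,\delta^{2-p}|\bh|^2 .
\]
Hence \eqref{eq:key} and \eqref{eq:korn} imply
\[
  \int_\Omega a\,|\nabla\bD\bv|^2\,d\bx
  \le C\,\big(\delta^{2-p}\|\bh\|_2^2+\|\bF(\bD\bv)\|_2^2\big).
\]
The assertion follows from Lemma~\ref{lem:S}\,(ii) and \eqref{eq:second}.
\end{proof}

\subsection{The Galerkin scheme and the passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Galerkin solutions.} By Lemma~\ref{lem:basis} there are
$\bu_0^m\in V_m$ with $\bu_0^m\to\bu_0$ in $W^{1,p}_0(\Omega)$. Let
$E_m$ be defined like $E$, with $\bu^m_0$ in place of $\bu_0$. Then
$E_m\to E$. We look for $\bu^m\in W^{1,2}(I;V_m)$ with
$\bu^m(0)=\bu_0^m$ and
\begin{equation}\label{eq:galerkin}
  (\partial_t\bu^m,\bw)+(\bS(\bD\bu^m),\bD\bw)=(\bff,\bw)
  \qquad\text{for all }\bw\in V_m,\text{ a.e.\ in }I .
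\end{equation}
This is a system of ordinary differential equations with a locally
Lipschitz nonlinearity and a square integrable forcing term, so it has
a local solution. Testing with $\partial_t\bu^m$ gives
\[
  \frac12\,\|\partial_t\bu^m\|_2^2
  +\frac d{dt}\int_\Omega U(|\bD\bu^m|)\,d\bx\le\frac12\,\|\bff\|_2^2 .
\]
By Lemma~\ref{lem:S}\,(i) and \eqref{eq:korn} the solution therefore
stays bounded, exists on $[0,T]$, and satisfies \eqref{eq:est1} with
$E_m$ in place of $E$. For a.e.\ $t$ we apply
Corollary~\ref{cor:galerkin} with $\bv=\bu^m(t)$ and
$\bh=\bff(t)-\partial_t\bu^m(t)$. Integrating over $I$, we see that
$\bu^m$ also satisfies \eqref{eq:est2} with $E_m$ in place of $E$.

\emph{The limit.} By these bounds and \eqref{eq:korn}, a subsequence of
$(\bu^m)$ converges to some $\bu$, weakly in
$W^{1,2}(I;L^2(\Omega))\cap L^2(I;W^{2,2}(\Omega))$ and weakly* in
$L^\infty(I;W^{1,p}_0(\Omega))$. In particular $\bu(0)=\bu_0$. By (A)
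we may assume that $\bD\bu^m\to\bD\bu$ a.e.\ in $I\times\Omega$. The
sequence $\bS(\bD\bu^m)$ is bounded in $L^{p'}(I\times\Omega)$,
$p'=\frac p{p-1}$, by Lemma~\ref{lem:S}\,(i). A bounded sequence in
$L^q$, $1<q<\infty$, which converges almost everywhere also converges
weakly to the same limit. Hence
\begin{align*}
  \bS(\bD\bu^m)&\rightharpoonup\bS(\bD\bu)
  &&\text{weakly in }L^{p'}(I\times\Omega),\\
  \bF(\bD\bu^m)&\rightharpoonup\bF(\bD\bu)
  &&\text{weakly in }L^2(I;W^{1,2}(\Omega)),
    \text{ weakly* in }L^\infty(I;L^2(\Omega)).
\end{align*}
Now \eqref{eq:est1} and \eqref{eq:est2} follow by lower semicontinuity.
Passing to the limit in \eqref{eq:galerkin} gives \eqref{eq:weak} for
$\bw\in V$, and by density for all $\bw\in W^{1,p}_0(\Omega)$. So $\bu$
is a regular solution.

\emph{Uniqueness.} Let $\bu$ and $\bv$ be regular solutions with the
same data. Since $W^{1,p}_0(\Omega)$ is separable, for a.e.\ $t$ the
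bracket in \eqref{eq:weak} vanishes for all $\bw\in W^{1,p}_0(\Omega)$,
and likewise for $\bv$. We subtract, take $\bw=\bu(t)-\bv(t)$ and use
the monotonicity of $\bS$. This gives
$\frac d{dt}\|\bu-\bv\|_2^2\le0$, and so $\bu=\bv$.
\end{proof}

We close with the steady result of \cite{BR22}. The potential was used
only to estimate $\partial_t\bu^m$, so it is not needed here.

\begin{theorem}\label{thm:steady}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain with $C^{1,1}$
boundary, let $\bS$ have $(p,\delta)$-structure with $p\in[2,\infty)$
and $\delta\in(0,\infty)$, and let $\bff\in L^2(\Omega)$. Then there is
exactly one $\bu\in W^{1,p}_0(\Omega)$ with
$(\bS(\bD\bu),\bD\bw)=(\bff,\bw)$ for all $\bw\in W^{1,p}_0(\Omega)$.
It satisfies $\bF(\bD\bu)\in W^{1,2}(\Omega)$ and
\[
  \|\bF(\bD\bu)\|_{1,2}^2+\delta^{p-2}\|\nabla^2\bu\|_2^2
  \le C\,\delta^{2-p}\|\bff\|_2^2 ,
\]
where $C$ depends only on $\Omega$ and the characteristics of $\bS$.
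\end{theorem}

\begin{proof}
Lemma~\ref{lem:S}\,(i) and \eqref{eq:korn} give, for $\bv\in V_m$,
\[
  (\bS(\bD\bv),\bD\bv)-(\bff,\bv)\ge\|\bF(\bD\bv)\|_2\,
  \big(c\,\|\bF(\bD\bv)\|_2-C\,\delta^{\frac{2-p}2}\|\bff\|_2\big),
\]
which is positive on large spheres in $V_m$. By Brouwer's theorem there
is $\bu^m\in V_m$ with $(\bS(\bD\bu^m),\bD\bw)=(\bff,\bw)$ for all
$\bw\in V_m$, and the same inequality shows that
$\|\bF(\bD\bu^m)\|_2^2\le C\delta^{2-p}\|\bff\|_2^2$.
Corollary~\ref{cor:galerkin} with $\bh=\bff$ then yields the asserted
estimate for $\bu^m$. We pass to the limit as above, with Rellich's
theorem in place of (A). Uniqueness follows from the first inequality
in Lemma~\ref{lem:S}\,(i) and (K).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD}
L.~Behn and L.~Diening,
\emph{Global regularity for nonlinear systems with symmetric gradients},
Calc. Var. Partial Differential Equations \textbf{63} (2024);
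arXiv:2310.17310.

\bibitem{BR20}
L.~C. Berselli and M.~R\r u\v zi\v cka,
\emph{Global regularity for systems with $p$-structure depending on the
symmetric gradient}, Adv. Nonlinear Anal. \textbf{9} (2020);
arXiv:1712.02649.

\bibitem{BRdisc}
L.~C. Berselli and M.~R\r u\v zi\v cka,
\emph{Space-time discretization for nonlinear parabolic systems with
$p$-structure}, IMA J. Numer. Anal. \textbf{42} (2022);
arXiv:2001.09888.

\bibitem{BR22}
L.~C. Berselli and M.~R\r u\v zi\v cka,
\emph{Natural second-order regularity for parabolic systems with
operators having $(p,\delta)$-structure and depending only on the
symmetric gradient}, Calc. Var. Partial Differential Equations
\textbf{61} (2022); arXiv:2111.02211.

\bibitem{CM19}
A.~Cianchi and V.~Maz'ya,
\emph{Optimal second-order regularity for the $p$-Laplace system},
J. Math. Pures Appl. \textbf{132} (2019); arXiv:1810.08144.

\bibitem{CM20}
A.~Cianchi and V.~Maz'ya,
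\emph{Second-order regularity for parabolic $p$-Laplace problems},
J. Geom. Anal. \textbf{30} (2020); arXiv:1810.08153.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
2nd ed., Springer, Berlin, 1983.

\bibitem{Gr}
P.~Grisvard,
\emph{Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

\bibitem{ISSV}
F.~Iandoli, B.~Sciunzi, G.~Spadaro, and D.~Vuono,
\emph{Sobolev regularity and Calder\'on--Zygmund estimates for the
symmetric $p$-Laplace system}, preprint (2026), arXiv:2612.30326.

\bibitem{LU}
O.~A. Ladyzhenskaya and N.~N. Ural'tseva,
\emph{Linear and Quasilinear Elliptic Equations},
Academic Press, New York, 1968.

\bibitem{Li}
J.-L. Lions,
\emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites
non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{MNRR}
J.~M\'alek, J.~Ne\v cas, M.~Rokyta, and M.~R\r u\v zi\v cka,
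\emph{Weak and Measure-valued Solutions to Evolutionary PDEs},
Chapman \& Hall, London, 1996.

\bibitem{MNR}
J.~M\'alek, J.~Ne\v cas, and M.~R\r u\v zi\v cka,
\emph{On weak solutions to a class of non-Newtonian incompressible
fluids in bounded three-dimensional domains: the case $p\ge2$},
Adv. Differential Equations \textbf{6} (2001), 257--302.

\bibitem{SS}
G.~A. Seregin and T.~N. Shilkin,
\emph{Regularity of minimizers of some variational problems in
plasticity theory}, Zap. Nauchn. Sem. POMI \textbf{243} (1997);
English transl., J. Math. Sci. \textbf{99} (2000).

\bibitem{Sk}
I.~V. Skrypnik,
\emph{Methods for Analysis of Nonlinear Elliptic Boundary Value
Problems}, Amer. Math. Soc., Providence, RI, 1994.

\bibitem{So}
P.~E. Sobolevskii,
\emph{On equations with operators forming an acute angle} (Russian),
Dokl. Akad. Nauk SSSR \textbf{116} (1957), 754--757.

\end{thebibliography}

\end{document}
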